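\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the characterization of graph collections without transversal Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a collection of $n$ graphs on the same $n$ vertices. A Hamilton cycle is \emph{transversal} in $\G$ if it takes one edge from each graph. For large $n$, Cheng, Sun, Wang and Wei determined all collections of minimum degree at least $\frac n2-1$ that have no such cycle. Their proof rests on a stability theorem and on the transversal blow-up lemma. We give a short proof whose only outside tools are the inequalities of Chernoff and Azuma. It yields more: already at minimum degree $(\frac12-\eps)n$, a transversal Hamilton cycle exists if and only if none of three natural obstructions is present. We also prove their two theorems on transversal Hamilton paths.
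\end{abstract}
\maketitle

\section{Introduction}

Let $\G=\{G_c:c\in\C\}$ be a collection of graphs, possibly with repetitions, on a common set $V$ of $n$ vertices. We call the elements of $\C$ \emph{colors} and put $\delta(\G)=\min_c\delta(G_c)$. A graph on vertices of $V$ is \emph{rainbow} in $\G$ if its edges are given distinct colors so that an edge of color $c$ belongs to $G_c$. It is \emph{transversal} if in addition every color is used.

Dirac \cite{Dirac} proved that minimum degree $\frac n2$ forces a Hamilton cycle. Aharoni (see \cite{ADGMS}) conjectured that $n$ graphs satisfying this bound have a transversal Hamilton cycle. Cheng, Wang and Zhao \cite{CWZ} obtained an asymptotic version, and Joos and Kim \cite{JK} proved the conjecture. Below the threshold, Anastos and Chakraborti \cite{AC} and Cheng and Staden \cite{CS} gave approximate descriptions of the collections without such a cycle. The survey \cite{SWW} covers many related results.

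Cheng, Sun, Wang and Wei \cite{CSWW} proved three exact theorems in this area. The first answers a question of Li, Li and Li \cite{LLL}.

\begin{theorem}[{\cite[Theorem 1.3]{CSWW}}]\label{path}
Every collection $\G$ of $n-1$ graphs on $n$ vertices with $\delta(\G)\ge\frac{n-1}2$ has a transversal Hamilton path.
\end{theorem}

The second, whose proof occupies most of \cite{CSWW}, is our main subject. Given a partition $V=A\cup B$, an edge is \emph{crossing} if it has one end in each part. A \emph{$2$-matching} is a pair of disjoint edges. We say that a set $B$ is \emph{almost independent} if at most one graph of $\G$ has an edge inside $B$, or if there is a pair $uv$ with $E(G_c[B])\subseteq\{uv\}$ for all $c$. Equivalently, $B$ contains no rainbow graph with two edges.

\begin{theorem}[{\cite[Theorem 1.6]{CSWW}}]\label{cycle}
Let $n$ be sufficiently large. Suppose that a collection $\G$ of $n$ graphs on $n$ vertices has $\delta(\G)\ge\frac n2-1$ and no transversal Hamilton cycle.
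\begin{enumerate}
\item[(i)] For odd $n$, one of the following holds:
\begin{enumerate}
\item[(a)] some set of $\frac{n+1}2$ vertices is, in every $G_c$, independent and completely joined to the other vertices;
\item[(b)] all the $G_c$ are the same graph, namely two cliques of order $\frac{n+1}2$ sharing one vertex.
\end{enumerate}
\item[(ii)] For even $n$, there is a partition $V=A\cup B$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $|A|=|B|$, an odd number of the graphs have only crossing edges, and the others have no crossing edge;
\item[(b)] $|A|=\frac n2-1$ and $B$ is almost independent;
\item[(c)] $|A|=|B|$ and there is no rainbow $2$-matching of crossing edges. In this case let $E_c$ be the set of crossing edges of $G_c$. If $E_c=\emptyset$ then $G_c=2K_{n/2}$, and up to renaming the parts and the colors, one of the following holds for some $u,u'\in A$ and $v,v'\in B$:
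\begin{itemize}
\item $E_c=\emptyset$ for all $c\ne1$;
\item every edge of every $E_c$ contains $u$;
\item every edge of $E_1$ contains $u$ or $v$, and $E_c\subseteq\{uv\}$ for all $c\neq 1$;
\item $E_1=\{uv,u'v'\}$ and $E_2=\{uv',u'v\}$ are $2$-matchings, and all other $E_c$ are empty.
\end{itemize}
\end{enumerate}
\end{enumerate}
\end{theorem}

The third is the analogue for paths. Its proof for odd $n$ is omitted in \cite{CSWW}.

\begin{theorem}[{\cite[Theorem 1.9]{CSWW}}]\label{pathchar}
Let $n$ be sufficiently large. Suppose that a collection $\G$ of $n-1$ graphs on $n$ vertices has $\delta(\G)\ge\frac{n-3}2$ and no transversal Hamilton path. Then one of the following holds:
\begin{itemize}
\item there is a partition into parts of sizes $\lfloor\frac n2\rfloor$ and $\lceil\frac n2\rceil$ for which no graph has a crossing edge (for even $n$, every graph is then $2K_{n/2}$);
\item $n$ is even and some set of $\frac n2+1$ vertices is independent in every graph;
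\item $n$ is odd and some set of $\frac{n+3}2$ vertices is almost independent.
\end{itemize}
\end{theorem}

We deduce Theorems \ref{cycle} and \ref{pathchar} from the following criterion, which appears to be new. A \emph{linear forest} is a union of vertex-disjoint paths.

\begin{theorem}\label{main}
There is $\eps>0$ such that the following holds for all sufficiently large $n$. Let $\G$ be a collection of $n$ graphs on a set $V$ of $n$ vertices with $\delta(\G)\ge(\frac12-\eps)n$. Then $\G$ has no transversal Hamilton cycle if and only if some partition $V=A\cup B$ with $0\le|B|-|A|\le\frac n{100}$ satisfies one of the following:
\begin{enumerate}
\item[(O1)] there is no rainbow $2$-matching of crossing edges;
\item[(O2)] an odd number of the graphs have only crossing edges, and the others have no crossing edge;
\item[(O3)] $B$ contains no rainbow linear forest with $|B|-|A|$ edges.
\end{enumerate}
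\end{theorem}

The proof of Theorem \ref{cycle} in \cite{CSWW} starts from the stable case of \cite{CS}, which uses regularity for graph collections. It continues with the transversal blow-up lemma \cite{CSblow} and a long case analysis. We use none of these results. Instead we give each vertex a color of its own and work in a single digraph, both far from the extremal collections and close to them.

Several ingredients come from earlier work. Digraphs of this kind were used by Joos and Kim \cite{JK}. Ferber, Han and Mao \cite{FHM} assigned the colors at random to control the in-degrees above the Dirac threshold. Our Lemma \ref{ham} follows from the theorem of K\"uhn, Osthus and Treglown \cite{KOT} on robust outexpanders, which has regularity-free proofs \cite{LP,DeB}. We prove the lemma directly, with the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. The parity obstruction (O2) is known from \cite{AC,CS}, and the plan of correcting parity and part sizes with a few special edges is that of \cite{CS,CSWW}. Finally, our proof of Theorem \ref{path} is a condensed form of the one in \cite{CSWW}, with its appeal to \cite{LLL} removed.

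\section{Notation and Organization}

\subsection{Notation}
We write $N_c(x)$ and $d_c(x)$ for the neighborhood and degree of $x$ in $G_c$, and call the members of $N_c(x)$ the \emph{$c$-neighbors} of $x$. Put $d_c(x,U)=|N_c(x)\cap U|$ and $e_c(U,W)=\sum_{x\in U}d_c(x,W)$. In a digraph, $N^+(v)$ and $N^-(v)$ are the out- and in-neighborhoods of $v$, and all paths and cycles are directed.

Throughout, $\beta=\sqrt\eps$. The constants implied by $O(\cdot)$ are absolute, $\eps$ is small in terms of these constants, and $n$ is large in terms of $\eps$ (except in Section \ref{secpath}). For the inequalities of Chernoff and Azuma see \cite{AS}. We use them in these forms: a binomial variable with mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$, and a martingale with $n$ steps of size at most $2$ moves by more than $s$ with probability at most $2e^{-s^2/8n}$.

\subsection{Organization}
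Section \ref{secpath} proves Theorem \ref{path} and is independent of the rest. Section \ref{secmain} proves Theorem \ref{main} and then Theorems \ref{cycle} and \ref{pathchar}. The proof of one lemma is deferred to Section \ref{seccomp}. Section \ref{secrem} contains some remarks.

\subsection{Sketch of the proof of Theorem \ref{main}}
For a bijection $\pi:V\to\C$, let $D_\pi$ be the digraph with an arc from $x$ to $y$ whenever $xy\in E(G_{\pi(x)})$. A Hamilton cycle of $D_\pi$ is a transversal Hamilton cycle of $\G$.

\textbf{Step 1. Find the partition.} For random $\pi$, all in- and out-degrees of $D_\pi$ are at least about $\frac n2$. If $D_\pi$ is not Hamiltonian, then there are two sets of size about $\frac n2$ with few arcs from the first to the second. This gives a partition $A\cup B$ such that almost every color is nearly complete either inside both parts (type $0$) or between them (type $1$).

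\textbf{Step 2. Correct the count.} A Hamilton cycle has an even number of crossing edges, between $2$ and $2\min\{|A|,|B|\}$. The number of colors of type $1$ may be too small, odd or too large. Unless (O1), (O2) or (O3), respectively, holds, a small rainbow linear forest $F$ corrects it.

\textbf{Step 3. Complete the forest.} We adjust a random bijection in a few places so that the relevant arcs form two balanced, nearly complete blocks. Two applications of the digraph lemma used in Step 1 then extend $F$ to a transversal Hamilton cycle.

\section{Proof of Theorem \ref{path}}\label{secpath}

The cases $n\le3$ are immediate. Let $n\ge4$ and $\delta=\lceil\frac{n-1}2\rceil$, and suppose that there is no transversal Hamilton path.

\begin{claim}
There is a rainbow cycle of length $n-1$ or $n-2$.
\end{claim}

\begin{proof}
We use Dirac's observation in the following form.
\begin{itemize}
\item[$(*)$] If $x_1\dots x_p$ is a rainbow path with vertex set $U$, where $p\ge3$, and two colors $\alpha\ne\alpha'$ not on it satisfy $d_\alpha(x_1,U)+d_{\alpha'}(x_p,U)\ge p$, then $U$ spans a rainbow cycle.
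\end{itemize}
Indeed, some $i\le p-1$ has both $x_1x_{i+1}\in E(G_\alpha)$ and $x_ix_p\in E(G_{\alpha'})$.

Let $P=x_1\dots x_p$ be a longest rainbow path, so $p\le n-1$. In a color not on $P$, all neighbors of $x_1$ and $x_p$ lie on $P$. Hence $p\ge\delta+1$. If $p\le n-2$, then two colors are unused and $(*)$ gives a rainbow cycle on $V(P)$. Some color is not on this cycle. As $n-p-1<\delta$, a vertex off the cycle has a neighbor on it in that color, which gives a longer path.

So $P$ misses one vertex $y$ and one color $\alpha$. We may assume that $x_1x_{n-1}\notin E(G_\alpha)$. Then $x_1$ has at least $\delta$ $\alpha$-neighbors on $P'=x_1\dots x_{n-2}$, and in particular $n-2\ge3$. Let $\alpha'$ be the color of $x_{n-2}x_{n-1}$. If $yx_{n-2}\notin E(G_{\alpha'})$, then $x_{n-2}$ has at least $\delta-1$ $\alpha'$-neighbors on $P'$, and $(*)$ applies to $P'$. So we may assume that $yx_{n-2}$ can be given the color $\alpha'$ and, symmetrically, that $yx_2$ can be given the color of $x_1x_2$. Then $yx_2\dots x_{n-2}y$ is a rainbow cycle of length $n-2$.
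\end{proof}

Let $C=x_1\dots x_kx_1$ be a longest rainbow cycle, where $x_ix_{i+1}$ has color $c_i$ and indices are taken modulo $k$. Define
\[
I(z)=\{i:x_iz\in E(G_{c_i})\},\qquad U_j=\{x_{j+1}\}\cup\{x_{i+1}:i\in I(x_j)\}.
\]
Then $\sum_{z\in V}|I(z)|\ge k\delta$ and $|U_j|=|I(x_j)|+1$. Every $u\in U_j$ is an end of a rainbow path $P_u$ on $V(C)$ that uses the colors of $C$ other than $c_j$. To obtain it, delete $x_jx_{j+1}$ from $C$, and if $u=x_{i+1}$ with $i\neq j$, replace $x_ix_{i+1}$ by $x_ix_j$ in color $c_i$.

\textbf{Case 1.} $k=n-1$. Let $y$ be the vertex off $C$. Then $I(y)=\emptyset$, since an edge $x_iy$ of color $c_i$ would extend $C-x_ix_{i+1}$. So $|U_j|\ge\delta+1$ for some $j$. As $2\delta+1>k$, the vertex $y$ has a $c_j$-neighbor $u\in U_j$. Adding $uy$ to $P_u$ gives a contradiction.

\textbf{Case 2.} $k=n-2$, so that $2\delta>k$. Let $y,y'$ be the vertices off $C$ and $\alpha$ the unused color. We first check that $|I(y)|\le k-\delta$. If $yy'\in E(G_\alpha)$, then $I(y)=\emptyset$ as in Case 1. Otherwise $y$ has at least $\delta$ $\alpha$-neighbors $x_{i+1}$ on $C$, and $i\notin I(y)$ for each of them because $C$ is longest. The same bound holds for $y'$. Therefore $\sum_j|I(x_j)|\ge k\delta-2(k-\delta)>k(\delta-1)$, and we can fix $j$ with $|U_j|\ge\delta+1$.

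Suppose that $yy'$ has one of the colors $\alpha,c_j$. In the other color $y$ has at least $\delta-1$ neighbors on $C$, and so a neighbor $u\in U_j$. Adding $uyy'$ to $P_u$ gives a contradiction.

Hence $y$ has at least $\delta$ neighbors on $C$ in both colors, and there is $\ell$ with $x_\ell y\in E(G_{c_j})$ and $yx_{\ell+1}\in E(G_\alpha)$. We have $\ell\ne j$ because $C$ is longest. Also $yy'\notin E(G_{c_\ell})$, for otherwise $y'yx_{\ell+1}x_{\ell+2}\dots x_\ell$ is a transversal Hamilton path. So $y'$ has at least $\delta$ $c_\ell$-neighbors on $C$, and one of them, say $u$, lies in $U_j\setminus\{x_{\ell+1}\}$. The path $P_u$ contains $x_\ell x_{\ell+1}$ in color $c_\ell$. Replace this edge by $x_\ell yx_{\ell+1}$ and add $uy'$ in color $c_\ell$. The result is a transversal Hamilton path, a contradiction. \qed

\section{Proofs of Theorems \ref{cycle}, \ref{pathchar} and \ref{main}}\label{secmain}

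\subsection{Preliminaries}

\begin{lemma}\label{sample}
Let $|V|=|\C|=n$ be large. Given at most $n^3$ functions $w:V\times\C\to[0,1]$, there is a bijection $\pi:V\to\C$ such that each of them satisfies
\[
\Big|\sum_{x}w(x,\pi(x))-\frac1n\sum_{x,c}w(x,c)\Big|\le n^{2/3}.
\]
\end{lemma}

\begin{proof}
Choose $\pi$ uniformly and reveal its values one at a time. The first sum has mean $\frac1n\sum_{x,c}w(x,c)$. Exchanging two values of $\pi$ changes it by at most $2$, so each revealed value changes its conditional mean by at most $2$. By Azuma's inequality, a given $w$ fails with probability at most $2\exp(-n^{1/3}/8)=o(n^{-3})$.
\end{proof}

The next definition is a variant of the nice graphs of \cite{CS}.

\begin{definition}
Let $|X|=|Y|=N$. A set $E\subseteq X\times Y$ is \emph{$\gamma$-dense} if for some $d>0$:
\begin{itemize}
\item every $x\in X$ is the first entry, and every $y\in Y$ the second entry, of at least $d+\gamma N$ pairs of $E$;
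\item $|E\cap(S\times T)|\ge\gamma N^2$ for all $S\subseteq X$ and $T\subseteq Y$ with $|S|,|T|\ge d$.
\end{itemize}
\end{definition}

\begin{lemma}\label{ham}
Let $\gamma>0$ and let $N$ be large in terms of $\gamma$. Every digraph on $N$ vertices, with loops allowed, whose arc set is $\gamma$-dense has a Hamilton cycle.
\end{lemma}

\begin{proof}
\emph{An absorbing path.} Say that an arc $xy$ \emph{absorbs} a pair $(u,v)$ if $xu$ and $vy$ are arcs. Every pair is absorbed by at least $\gamma N^2$ arcs. Choose $m=\lfloor N^{1/3}\rfloor$ ordered pairs of vertices independently and uniformly. With probability $1-o(1)$ their $2m$ entries are distinct and, by Chernoff's inequality, every $(u,v)$ is absorbed by at least $\gamma m/2>3/\gamma$ of them. Fix such a choice and keep the chosen pairs that are arcs. Link these greedily into one path $Q$ on at most $4m$ vertices, passing from the head $y$ of one to the tail $x'$ of the next through an arc from $N^+(y)$ to $N^-(x')$. There are at least $\gamma N^2$ such arcs, and only $O(mN)$ of them are loops or meet a vertex already chosen.

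\emph{A cover by long cycles.} Put $L=\gamma N/3$. Consider the spanning subdigraphs that contain $Q$, have all in- and out-degrees at most $1$, and have no cycle of length at most $L$. Let $H$ be one with the most arcs. We claim that all its components are cycles.

Suppose instead that some component is a path from $u$ to $v$, possibly with $u=v$. Distances will be measured in the undirected graph underlying $H$. Let $W$ consist of $V(Q)$ and the vertices within distance $L+1$ of $u$ or $v$, so $|W|\le\gamma N$. Every $y\in N^+(v)\setminus W$ has a predecessor $y^-$ in $H$, since otherwise we could add $vy$. Likewise every $z\in N^-(u)\setminus W$ has a successor $z^+$. There are at least $d$ vertices $y^-$ and at least $d$ vertices $z^+$, and hence at least $\gamma N^2$ arcs $y^-z^+$. At most $(2L+5)N<\gamma N^2$ ordered pairs are within distance $L+2$, so one of these arcs has its ends at distance more than $L+2$. Replace
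\[
y^-y,\ zz^+\qquad\text{by}\qquad vy,\ y^-z^+,\ zu.
\]
This gains an arc, keeps $Q$, and keeps all in- and out-degrees at most $1$.

A new cycle consists of new arcs and of paths of $H$ that start in $\{u,y,z^+\}$ and end in $\{v,y^-,z\}$. As $vu$ is not a new arc, one of these paths does not go from $u$ to $v$. If it goes from $y$ to $y^-$ or from $z^+$ to $z$, then it contains all vertices of a cycle of $H$. In the other six cases its ends are at distance more than $L$. So every new cycle is longer than $L$, contrary to the choice of $H$.

\emph{Merging.} Thus $H$ consists of at most $3/\gamma$ cycles, one of which contains $Q$. From each other cycle delete an arc $vu$, and insert the resulting path from $u$ to $v$ into its own arc of $Q$ absorbing $(u,v)$.
\end{proof}

For the rest of this subsection, $\G$ is a collection of $n$ graphs with $\delta(\G)\ge(\frac12-\eps)n$. Given maps $f:V\to\mathbb Z_2$ and $g:\C\to\mathbb Z_2$, put $V_i=f^{-1}(i)$ and call $g(c)$ the \emph{type} of $c$. An ordered triple $(x,y,c)$ is \emph{expected} if $f(x)+f(y)=g(c)$. An expected triple is \emph{present} if $xy\in E(G_c)$ and \emph{missing} otherwise.

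\begin{lemma}\label{structure}
If $\G$ has no transversal Hamilton cycle, then there are $f$ and $g$ such that:
\begin{enumerate}
\item[(S1)] $|V_i|=\frac n2+O(\beta n)$ for both $i$;
\item[(S2)] only $O(\beta n^3)$ triples are missing;
\item[(S3)] for every vertex $y$, at least $n^2/5$ triples $(x,y,c)$ are present;
\item[(S4)] $e_c(V_i,V_{i+g(c)})\ge n^2/10$ for every color $c$ and both $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y,z\in V$, possibly equal, let $w_{yz}(x,c)$ be the indicator of $y,z\notin N_c(x)$. Let $\pi$ be given by Lemma \ref{sample} for these functions. We have
\begin{equation}\label{first}
\sum_{x,c}w_{yy}(x,c)=\sum_c(n-d_c(y))\le(\tfrac12+\eps)n^2,
\end{equation}
so all in-degrees of $D_\pi$ are at least $(\frac12-2\eps)n$. So are the out-degrees. Since $D_\pi$ is not Hamiltonian, Lemma \ref{ham} with $\gamma=\eps$ and $d=(\frac12-3\eps)n$ gives sets $S,Y$ of size $\lceil d\rceil$ with fewer than $\eps n^2$ arcs from $S$ to $Y$. Put $Z=V\setminus Y$.

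Let $\psi(x,c)=1-d_c(x,Y)/|Y|$. Then $\psi$ is the average of the $w_{yy}$ with $y\in Y$, and $\psi^2$ is the average of the $w_{yz}$ with $y,z\in Y$. By \eqref{first}, $\sum_{x,c}\psi(x,c)\le(\frac12+\eps)n^2$. By the choice of $\pi$,
\[
\frac1n\sum_{x,c}\psi(x,c)^2\ge\sum_{x\in S}\psi(x,\pi(x))^2-n^{2/3}\ge|S|-\frac{2\eps n^2}{|Y|}-n^{2/3}\ge\frac n2-O(\eps n).
\]
Let $T_c=\{x:\psi(x,c)\ge1-\beta\}$. We have $\psi(x,c)^2\le(1-\beta)\psi(x,c)+\beta\mathbf 1_{x\in T_c}$. Summing over all $x$ and $c$ and using $\eps=\beta^2$ gives
\begin{equation}\label{many}
\sum_c|T_c|\ge\frac{n^2}2-O(\beta n^2).
\end{equation}

Fix $c$. A vertex of $T_c$ has at most $\beta n$ $c$-neighbors in $Y$. By the degree condition, it therefore has at most $2\beta n$ non-neighbors in $Z$. Let $p=|T_c\cap Y|$ and $q=|T_c\cap Z|$. Counting edges and non-edges of $G_c$ between these two sets gives $pq\le\beta nq+2\beta np$, so $\min\{p,q\}\le3\beta n$. If $p\ge q$, put $g(c)=1$ and $R_c=Y\setminus T_c$. Otherwise put $g(c)=0$ and $R_c=Z\setminus T_c$. In both cases $|T_c|\le|Z|-|R_c|+3\beta n$, so \eqref{many} gives $\sum_c|R_c|=O(\beta n^2)$.

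Let $f$ be $0$ on $Y$ and $1$ on $Z$, so that (S1) holds. If $g(c)=1$, then at most $|R_c|n+2\beta n^2$ crossing pairs are non-edges of $G_c$. If $g(c)=0$, then $e_c(Y,Z)\le|R_c|n+\beta n^2$, and by the degree condition at most $2e_c(Y,Z)+O(\eps n^2)$ triples of color $c$ are missing. Summing over $c$ gives (S2).

It remains to correct a few values of $f$ and $g$. A vertex $y$ with fewer than $2n^2/9$ present triples $(x,y,c)$ has more than $n^2/4$ missing ones, so there are $O(\beta n)$ such vertices. For each of them, more than $2n^2/9$ unexpected triples $(x,y,c)$ have $xy\in E(G_c)$. Change $f$ at all these vertices. Now (S1) and (S2) still hold, and every vertex has at least $(\frac29-O(\beta))n^2$ present triples.

A color that now violates (S4) has more than $n^2/8$ missing triples, so there are $O(\beta n)$ such colors. Since $e_c(V_i,V_0)+e_c(V_i,V_1)\ge n^2/5$ for both $i$, each of them satisfies (S4) once its type is changed. After these changes, (S1)--(S4) all hold.
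\end{proof}

The next lemma is proved in Section \ref{seccomp}. In it, $2\tau$ is the number of crossing edges that the final cycle will have.

\begin{lemma}\label{complete}
Let $f$ and $g$ satisfy {\rm(S1)--(S4)}. Let $F$ be a rainbow linear forest with $O(\beta n)$ edges. Suppose that $k\le2$ of its edges join $V_0$ to $V_1$, and that each of these is a component of $F$. Let $t'$ be the number of colors of type $1$ not on $F$. If
\[
t'\ne k,\qquad \tau:=\frac{t'+k}2\in\mathbb Z,\qquad \tau+|E(F[V_i])|\le|V_i|\quad(i=0,1),
\]
then $\G$ has a transversal Hamilton cycle.
\end{lemma}

\subsection{Proof of Theorem \ref{main}}
Let $|B|\ge|A|\ge2$. A Hamilton cycle has an even number of crossing edges, two of which are disjoint. Its edges inside $B$ form a linear forest, and they outnumber its edges inside $A$ by $|B|-|A|$. So each of (O1)--(O3) excludes a transversal Hamilton cycle.

Conversely, suppose that there is no such cycle, and take $f,g$ from Lemma \ref{structure}. Name the sets $V_0,V_1$ as $A,B$ so that $a=|A|\le b=|B|$. Then $b-a=O(\beta n)$, which is at most $\frac n{100}$. Let $t$ be the number of colors of type $1$. No forest can satisfy the hypotheses of Lemma \ref{complete}, and we use this in each of three cases.

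\textbf{Case 1.} $t\le1$. Suppose that there is a rainbow $2$-matching $F$ of crossing edges. If $t=1$, then by (S4) we may exchange one of its edges, if necessary, so that $F$ uses the color of type $1$. The lemma applies with $k=2$ and $t'=0$. Hence (O1) holds.

\textbf{Case 2.} $2\le t\le2a$. If $t$ is even, the lemma applies to the empty forest. So $t$ is odd and $3\le t\le2a-1$. A crossing edge in a color of type $0$ is then a suitable forest, with $k=1$ and $t'=t$. So is a non-crossing edge in a color of type $1$, with $k=0$ and $t'=t-1$. Hence neither exists, and (O2) holds.

\textbf{Case 3.} $t>2a$. Suppose that $B$ contains a rainbow linear forest with $b-a$ edges. At most $n-t$ of them have colors of type $0$, so at least $t-2a$ have colors of type $1$. Let $F$ consist of exactly $t-2a$ of the latter. The lemma applies with $k=0$ and $\tau=a$, because $a+(t-2a)\le b$. Hence (O3) holds. \qed

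\subsection{Proofs of Theorems \ref{cycle} and \ref{pathchar}}
Very near the threshold, (O3) reduces to a statement about at most three edges.

\begin{lemma}\label{minimal}
Let $\G$ have $n$ colors and $\delta(\G)\ge\frac{n-3}2$. Among the partitions with $0\le|B|-|A|\le\frac n{100}$ that satisfy {\rm(O3)}, let $A\cup B$ have $|B|$ smallest. Then $\delta(\G)\le|A|<\frac n2$.
\end{lemma}

\begin{proof}
Put $r=|B|-|A|$. Then $r\ge1$, since the empty forest always exists. Suppose that $h=\delta(\G)-|A|\ge1$. As also $h\ge\frac{r-3}2$, we have $h\ge r/5$.

Let $z\in B$. By minimality, $B\setminus\{z\}$ contains a rainbow linear forest with $\max\{r-2,0\}$ edges, on at most $2r-2$ vertices. If $d_c(z,B)\ge2r$ for two colors $c$ not on this forest, we could add a disjoint two-edge path centered at $z$, contrary to (O3). So $d_c(z,B)\ge2r$ for at most $r$ colors, and $\sum_cd_c(z,B)\le3rn$.

A maximal rainbow matching $M$ inside $B$ has fewer than $r$ edges. In every color not on $M$, each vertex of $B\setminus V(M)$ has at least $h$ neighbors in $B$, all of them in $V(M)$. Thus
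\[
(n-r)\Big(\frac n2-2r\Big)\frac r5\le\sum_{z\in V(M)}\sum_cd_c(z,B)\le6r^2n,
\]
which is false for $r\le\frac n{100}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cycle}]
Here $\delta(\G)\ge\lceil\frac n2\rceil-1$. Take a partition $A\cup B$ from Theorem \ref{main}.

Suppose that (O3) holds. By Lemma \ref{minimal} we may assume that $|A|=\lceil\frac n2\rceil-1$. For odd $n$, (O3) says that $B$ is independent in every graph, and the degree condition gives (i)(a). For even $n$, it says that $B$ is almost independent, which is (ii)(b).

Suppose that (O2) holds. If some graph has no crossing edge, then $|A|\ge\delta(\G)+1\ge\frac n2$, and (ii)(a) holds. Otherwise $n$ is odd and $B$ is independent in every graph, which gives (i)(a).

Suppose that (O1) holds and $|A|<\frac n2$. Then every vertex of $A$ has a neighbor in $B$ in every color. By (O1), two crossing edges with different colors and different ends in $A$ have the same end in $B$. Any two crossing edges can be compared in this way with a third, so all crossing edges contain one vertex $u\in B$. The degree condition now forces $|A|=\lceil\frac n2\rceil-1$ and makes $A\cup\{u\}$ a clique in every graph. For odd $n$ it also makes $B$ a clique, which gives (i)(b). For even $n$, moving $u$ to $A$ gives a partition with equal parts that satisfies (O1).

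It remains to derive the list in (ii)(c) from (O1) when $|A|=|B|$. By the degree condition, a graph without crossing edges is $2K_{n/2}$. If no two crossing edges are disjoint, then they all share a vertex, which is the second item. Otherwise take disjoint crossing edges $uv$ and $u'v'$ with $u,u'\in A$. They have the same color, say $1$. A crossing edge of any other color meets both, so it is $uv'$ or $u'v$. If neither occurs in another color, we have the first item. If exactly one does, then every edge of $E_1$ meets it, and we have the third item. If both do, then they occur in a single color, say $2$. Every edge of $E_1$ then meets both, and we have the fourth item.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pathchar}]
Add $K_n$ to $\G$ as a new color. The enlarged collection has no transversal Hamilton cycle, so Theorem \ref{main} gives a partition $A\cup B$. The new color rules out (O2). Under (O1), no graph of $\G$ has a crossing edge, so $|A|\ge\delta(\G)+1\ge\frac{n-1}2$ and the first outcome holds.

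Under (O3), Lemma \ref{minimal} lets us assume that $r=|B|-|A|\in\{1,2,3\}$. Then $\G$ has no rainbow linear forest with $r-1$ edges inside $B$, since we could add a disjoint edge of the new color. Hence $r\ne1$. The values $r=2$ and $r=3$ give the second and third outcomes.
\end{proof}

\section{Proof of Lemma \ref{complete}}\label{seccomp}

Add isolated vertices to $F$ so that it spans $V$. Orient each component as a directed path, giving the crossing edges opposite directions if $k=2$. Let $X$ and $Y$ be the sets of last and first vertices of the components. Put $Y_i=Y\cap V_i$ and $h_i=|E(F[V_i])|$, and let $k_i$ count the crossing edges of $F$ directed out of $V_i$. Then $k_i\le1\le\tau$, and
\begin{equation}\label{sizes}
|X\cap V_i|=|V_i|-h_i-k_i,\qquad |Y_i|=|V_i|-h_i-k_{1-i}.
\end{equation}
We shall assign the unused colors to the vertices of $X$, and then leave each $x\in X$ along an edge of its own color.

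Call a pair $(x,c)$ \emph{good} if $d_c(x,V_{f(x)+g(c)})\ge n/20$. Both parts have size at most $0.51n$. So by (S3), every vertex is good with at least $n/4$ colors. By (S4), every color is good with at least $n/8$ vertices of each part. Let $m(x,c)$ be the number of missing triples $(x,y,c)$. A pair that is not good has $m(x,c)\ge0.4n$, so by (S2) there are only $O(\beta n^2)$ such pairs.

\textbf{Step 1. Choose a typical bijection.}
Apply Lemma \ref{sample} to the function $m/n$ and to the indicators of the following sets: $\{(x,c):(x,y,c)\text{ is present}\}$ for each $y$; $V_{f(x)}\times\{c:(x,c)\text{ is good}\}$ for each $x$; and the four sets $V_i\times g^{-1}(j)$. This gives a bijection $\sigma:V\to\C$ such that:
\begin{enumerate}
\item[(R1)] $\sum_xm(x,\sigma(x))=O(\beta n^2)$, and so all but $O(\beta n)$ pairs $(x,\sigma(x))$ are good;
\item[(R2)] for every $y$, at least $n/6$ triples $(x,y,\sigma(x))$ are present;
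\item[(R3)] every $x$ is good with at least $n/9$ colors of $\sigma(V_{f(x)})$;
\item[(R4)] each $\sigma(V_i)$ contains half of the colors of each type, up to an error of $O(\beta n)$.
\end{enumerate}

\textbf{Step 2. Divide the unused colors between the parts.}
Among the colors not on $F$, exactly $2\tau-k$ have type $1$ and $n-2\tau-h_0-h_1$ have type $0$. Partition them into $\C_0$ and $\C_1$ so that $\C_i$ has
\begin{equation}\label{split}
\tau-k_i\ \text{ colors of type }1\qquad\text{and}\qquad|V_i|-\tau-h_i\ \text{ colors of type }0.
\end{equation}
These numbers are nonnegative and have the correct totals. Each is within $O(\beta n)$ of half the number of colors of its type. So by (R4) we can arrange that $\C_i$ differs from $\sigma(V_i)$ in $O(\beta n)$ colors. By \eqref{sizes}, $|\C_i|=|X\cap V_i|$.

\textbf{Step 3. Match vertices to colors.}
Let $\Gamma_i$ be the bipartite graph of good pairs between $X\cap V_i$ and $\C_i$. It has $O(\beta n^2)$ non-edges. Its minimum degree is at least $n/10$, by (R3) for the vertices and by the bound $n/8$ above for the colors. By (R1), the pairs $(x,\sigma(x))$ that belong to $\Gamma_i$ form a matching covering all but $O(\beta n)$ of its vertices.

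Any matching of $\Gamma_i$ that is not perfect has an augmenting path with at most five edges. Indeed, take an uncovered vertex $x$ and an uncovered color $c$. We may assume that all their neighbors are covered. The partners of the neighbors of $x$ and the partners of the neighbors of $c$ form two sets of size at least $n/10$. Some edge outside the matching joins these sets, and it is the middle edge of an augmenting path from $x$ to $c$.

After $O(\beta n)$ augmentations we obtain a bijection $\pi:X\to\C_0\cup\C_1$ with $\pi(X\cap V_i)=\C_i$. All pairs $(x,\pi(x))$ are good, and $\pi$ agrees with $\sigma$ on all but $O(\beta n)$ vertices. For $j\in\mathbb Z_2$ define
\[
X_j=\{x\in X:f(x)+g(\pi(x))=j\},\qquad E_j=\{(x,y)\in X_j\times Y_j:xy\in E(G_{\pi(x)})\}.
\]
By \eqref{split} and \eqref{sizes},
\[
|X_j|=(|V_j|-\tau-h_j)+(\tau-k_{1-j})=|Y_j|.
\]
Every $x\in X_j$ is the first entry of at least $n/25$ pairs of $E_j$, because $(x,\pi(x))$ is good. Every $y\in Y_j$ is the second entry of at least $n/25$ pairs, by (R2). By (R1), $E_j$ omits only $O(\beta n^2)$ pairs of $X_j\times Y_j$. Hence $E_j$ is $10^{-3}$-dense, with $d=n/30$.

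\textbf{Step 4. Join the components.}
Regard a component of $F$ that starts in $Y_i$ and ends in $X_j$ as an arc from $i$ to $j$ in a multidigraph on $\{0,1\}$. Since $|X_j|=|Y_j|$, in-degrees equal out-degrees. A component from $u$ to $x$ is a loop exactly when $g(\pi(x))=f(u)+f(x)$. If all components were loops, then the number $t'$ of unused colors of type $1$ would equal the number $k$ of components with ends in different parts. So some arc is not a loop, and there is an Euler tour. It joins the components of $F$ into one cycle by \emph{links}, each going from $X_0$ to $Y_0$ or from $X_1$ to $Y_1$. The links need not yet be edges of the collection.

Delete the links from $X_0$ to $Y_0$. This leaves $|X_0|$ paths, each starting in $Y_0$ and ending in $X_0$. Form a digraph on these paths, with an arc from $P$ to $P'$ when the last vertex of $P$ and the first vertex of $P'$ form a pair of $E_0$. Its arc set is $10^{-3}$-dense, so by Lemma \ref{ham} we can rejoin the paths into one cycle using links from $E_0$. Now do the same with the links from $X_1$ to $Y_1$, using $E_1$.

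We obtain a Hamilton cycle that consists of $F$ and, for each $x\in X$, one edge of $G_{\pi(x)}$. As $\pi$ is a bijection onto the colors not on $F$, this cycle is transversal. \qed

\section{Concluding remarks}\label{secrem}

The exact degree bounds in Theorems \ref{cycle} and \ref{pathchar} are used only to turn (O1)--(O3) into explicit lists. Theorem \ref{main} likewise reduces the classification at any minimum degree between $(\frac12-\eps)n$ and $\frac n2$ to a question about small rainbow linear forests.

We made no attempt to optimize $\eps$ or the lower bound on $n$. It would be interesting to determine the least minimum degree at which (O1)--(O3), taken over all partitions with $2\le|A|\le|B|$, remain the only obstructions. Another natural problem is to find the smallest $n_0$ such that Theorem \ref{cycle} holds for all $n\ge n_0$.

\end{document}
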